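# Cayley submanifolds with isolated singularities: Deformations without a decay rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite-dimensional local model for the moduli space of Cayley submanifolds with isolated singularities, assuming only that at each singular point some tangent cone has multiplicity one and a smooth link. No rate of convergence is prescribed, and the links may be obstructed. We determine when logarithmic convergence occurs, and show that it does for the cone over every smooth obstructed curve in $\mathbb{CP}^3$.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Cayley ends · 4 Deformation theory of singular Cayley submanifolds · References

## 1 Introduction

The group $\mathrm{Spin}(7)$ is one of the two exceptional entries in Berger's list of Riemannian holonomy groups [Ber55]. Metrics with this holonomy were found locally by Bryant [Bry87] and on closed manifolds by Joyce [Joy96]. A $\mathrm{Spin}(7)$-structure is encoded by a four-form $\Phi$, and the submanifolds on which $\Phi$ restricts to the volume form are the Cayley submanifolds of Harvey and Lawson [HL82]. They include the complex surfaces and special Lagrangians of a Calabi–Yau fourfold. They minimise volume when $d\Phi=0$, a condition we will not impose.

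Deformations of smooth compact Cayleys go back to McLean [McL98]. Ohst [Ohs15] treated cylindrical ends, and Moore [Moo19] treated conical singularities with fixed cones. Englebert [Eng23, §4.3] allowed the singular points, the cones and the $\mathrm{Spin}(7)$-structure to move, and showed that the moduli space is locally the zero set of a Kuranishi map. His theorem has three hypotheses. All the submanifolds approach their cones at a fixed rate $O(r^\mu)$ with $1<\mu<2$, the links are unobstructed as associative submanifolds of $S^7$, and the stabiliser of a cone does not change as the cone deforms. Later work on neighbouring problems also restricts the singularities. Bera [Bera23] admits obstructed links for associative submanifolds, but fixes a polynomial rate and one stratum of the moduli space of links. The perturbation theory of Carlotto, Li and Wang [CLW26] for minimal submanifolds translates and rotates the cones, and Gutwein and Wang [GW26] prescribe the tangent connections of their instantons.

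In this paper we remove all three hypotheses. Let $N$ be a compact Cayley that is smooth away from finitely many points, at each of which some tangent cone has multiplicity one and a smooth link. We consider *all* Cayley currents near $N$ in the flat topology that have nearby points of at least the same densities. Theorem 4.3 identifies this space with
$$\{(x,\xi,p):\ \kappa(x,\xi,p)=0,\ \ \xi\in W\}.$$
Here $\kappa$ is a $C^k$ map between finite-dimensional spaces, for any chosen $k$. The variable $\xi$ is an infinitesimal deformation of the links, and $W$ is the set of points that stay near $0$ under the forward flow of a vector field $V$ depending only on the cones. The Cayleys of a fixed polynomial rate are cut out by $\kappa=0$ and $V(\xi)=0$. For unobstructed links $V$ vanishes and we recover Englebert's theorem. In that case we also find that his moduli space, for $\mu$ near $1$, contains all the nearby currents above.

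In general it does not, and Corollary 4.6 says exactly when. We call a cone *slow* if some Cayley in $\mathbb R^8$ approaches it no faster than $r/|\log r|$. Theorem 3.9 shows that the complex cone over a smooth curve in $\mathbb{CP}^3$ is slow whenever the curve is a singular point of the Hilbert scheme, as in Mumford's example [Mum62]. Logarithmic convergence of minimal submanifolds was discovered by Adams and Simon [AS88], and Chen and Lien [CL26] recently constructed special Lagrangian examples in $\mathbb C^8$ and $\mathbb C^9$. We know of no earlier calibrated example of dimension four.

The method is borrowed from gauge theory. Morgan, Mrowka and Ruberman [MMR94] used centre manifolds and thickened moduli spaces to study instantons on cylindrical ends with degenerate limits, and we adapt their idea to Cayley currents. The other main tools are Simon's Łojasiewicz inequality [Sim83a] and Mielke's centre manifold theorem [Mie88].

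One reason to want such a model is that Cayley fibrations of closed manifolds with holonomy $\mathrm{Spin}(7)$ must have singular fibres [LMR26]. Geometric measure theory provides tangent cones at the singular points, but no polynomial rate. Tangent cones with higher multiplicity or singular links remain outside our scope.

#### Notation

We write $a\lesssim b$ if $a$ is bounded by a constant multiple of $b$. For sections over a link, $\|\cdot\|$ is the $L^2$-norm. A Hölder exponent $\alpha\in(0,1)$ is fixed throughout.

## 2 Preliminaries

We collect the facts about Cayley currents and about elliptic equations on cylinders that will be used later.

### 2.1 Geometry of Cayley currents

Let $M$ be a closed $8$-manifold with a $\mathrm{Spin}(7)$-structure $\Phi$, and let $\Phi_0$ be the standard Cayley form on $\mathbb R^8$. For orthonormal vectors $a,b,c$, define $P$ by $g_\Phi(P,\cdot)=\Phi(\cdot,a,b,c)$. Then $P,a,b,c$ is an oriented orthonormal basis of the only Cayley plane containing $a,b,c$. The Cayley planes form a submanifold of codimension four in the oriented Grassmannian [HL82, Ch. IV]. The linearised Cayley equation is elliptic [McL98], so Cayley submanifolds of class $C^{1,\alpha}$ are smooth.

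A **Cayley current** is an integral $4$-current $T$ without boundary whose oriented tangent planes are Cayley almost everywhere. Its mass is $T(\Phi)$, and its mean curvature is bounded in terms of $d\Phi$ [DSS17]. In a chart centred at $z$ with $\Phi(0)=\Phi_0$ we put
$$\theta(r)=4r^{-4}\|T\|(B_r),\qquad \Theta(T,z)=\lim_{r\to0}\theta(r).$$
With this normalisation the density of a cone is the volume of its link. We use the following forms of the monotonicity formula, the compactness theorem and Allard's theorem [All72, Sim83b].

**(G1)** For $r\le r'$ we have $\theta(r)\le(1+O(r'))\,\theta(r')$. If $\Phi=\Phi_0$ and $\theta$ is constant, then $T$ is a cone.

**(G2)** Let $\Phi_n\to\Phi$ smoothly, and let $T_n$ be $\Phi_n$-Cayley currents with locally bounded masses. Then a subsequence converges to a $\Phi$-Cayley current $T$, together with the mass measures and supports. Where $T$ is a smooth submanifold of multiplicity one, the convergence is locally smooth with multiplicity one.

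**Definition 2.1.** A Cayley cone $C\subset\mathbb R^8$ is **regular** if it has multiplicity one and its link $L\subset S^7$ is a smooth closed submanifold, possibly disconnected. Following [CLW26], a Cayley current has **strongly isolated singularities** at $z_1,\dots,z_l$ if it is a smooth submanifold of multiplicity one away from these points, and at each $z_i$ some tangent cone is regular.

### 2.2 Analysis on manifolds with ends

Consider a manifold with ends $[0,\infty)\times L_i$. Cover it by a compact piece $U_0$ and the slabs $U_n=\{n-1\le t\le n+1\}$ for $n\ge1$. For a weight $\delta=(\delta_i)$, equal to $\delta_i$ on the $i$-th end, the space $C^{m,\alpha}_\delta$ has the norm
$$\sup_n e^{\delta n}\|v\|_{C^{m,\alpha}(U_n)}.$$
We will often use the following observation.

**(W)** A sequence that is bounded in $C^{m,\alpha}_\delta$ and converges in $C^{m,\alpha}_{\rm loc}$ converges in $C^{m,\alpha}_{\delta'}$ for every $\delta'<\delta$.

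**Theorem 2.2** (cf. [LM85, MP78]). *Let $D$ be a first-order elliptic operator with smooth coefficients. Suppose that on the $i$-th end they converge, with all derivatives, to those of $\partial_t-A_i$, where $A_i$ is self-adjoint and elliptic on $L_i$. If $-\delta_i\notin\operatorname{spec}A_i$ for all $i$, then $D:C^{1,\alpha}_\delta\to C^{0,\alpha}_\delta$ is Fredholm. Its image has a complement consisting of smooth compactly supported sections.*

No rate is required of the coefficients. Indeed $\partial_t-A_i$ is invertible on the weighted spaces over $\mathbb R\times L_i$, and so is any operator with uniformly close coefficients. Hence $D$ can be inverted far out on the ends, and this inverse can be patched with an interior parametrix. The same two steps make any section compactly supported, and then smooth, modulo the image.

**Theorem 2.3** (Centre manifold, [Mie88]; see also [HI11, Ch. 2]). *Let $A$ be a self-adjoint operator with compact resolvent on a Hilbert space $X_0$, with domain $X_1$, and let $\Pi$ be the orthogonal projection onto $K=\ker A$. Let $G$ be a smooth map from a neighbourhood of $0\in X_1$ to $X_0$ with $G(0)=0$ and $dG(0)=A$. For each $m\ge2$ there is a $C^m$ map $j$ from a neighbourhood of $0\in K$ to $X_1$ such that*
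$$\Pi j(\xi)=\xi,\qquad j(\xi)=\xi+O(|\xi|^2),\qquad dj(\xi)V(\xi)=G(j(\xi)),$$
*where $V=\Pi\circ G\circ j$.*

## 3 Cayley ends

In this section $C$ is a regular cone with link $L$, and $\nu\to L$ is the bundle with fibres $\nu_y=(T_yC)^\perp$. We fix a smooth family $\Phi^p$ of $\mathrm{Spin}(7)$-structures near $0\in\mathbb R^8$, with $\Phi^p(0)=\Phi_0$ and $p$ in a compact set. All estimates are uniform in $p$.

### 3.1 The evolution equation

For a section $u$ of $\nu$, put
$$\sigma_u(y)=\frac{y+u(y)}{\sqrt{1+|u(y)|^2}}\in S^7,$$
and let $S_u$ be the derivative of this expression in the fibre variable. The **graph** of a time-dependent section $u(t)$ is the set of points $e^{-t}\sigma_{u(t)}(y)$. If $u$ is $C^1$-small on $[t_0,\infty)\times L$, the graph has mass $O(r^4)$ in $B_r$ and slices of mass $O(r^3)$. It therefore defines a current with no boundary at the origin.

Define the **excess**
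$$\mathcal E(u)=\int_L\sigma_u^*(\iota_{r\partial_r}\Phi_0)-\operatorname{vol}(L),$$
so that $\mathcal E(0)=0$. Since $d(\iota_{r\partial_r}\Phi_0)=4\Phi_0$, its $L^2$-gradient is given pointwise by
$$\langle\nabla\mathcal E(u),v\rangle=4\,\Phi_0(S_uv,\ d\sigma_ue_1,\ d\sigma_ue_2,\ d\sigma_ue_3),\tag{3.1}$$
where $e_1,e_2,e_3$ is an oriented orthonormal frame of $L$. The integrand of $\mathcal E$ and the right side of (3.1) are sums of polynomials in $(u,\nabla u)$ times powers of $1+|u|^2$. Hence $\mathcal E$ and $\nabla\mathcal E:C^{1,\alpha}\to C^{0,\alpha}$ are real analytic near $0$.

**Proposition 3.1** (Evolution equation). *For $t$ large and $u(t)$ small in $C^1(L)$, the graph of $u$ is $\Phi^p$-Cayley exactly when*
$$\partial_tu=G(u)+e^{-t}R(e^{-t},p,u).\tag{3.2}$$
*Here $G$ and $R$ are smooth functions of $(y,u,\nabla u)$ and the displayed parameters, $G(0)=0$, and $R=0$ for the flat structure. Moreover*
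$$\nabla\mathcal E(u)=-4B(u)G(u),\tag{3.3}$$
*where $B$ is a symmetric endomorphism depending smoothly on $(y,u,\nabla u)$, with $B(0)=1$. The operator $A=dG(0)$ is self-adjoint and elliptic.*

*Proof.* The tangent plane of the graph is spanned by $\Lambda=d\sigma_u(T_yL)$ and $\sigma_u-S_u\partial_tu$. Let $q$ be the quotient map of $\mathbb R^8$ by the Cayley plane containing $\Lambda$, taken for the form $\Phi^p(e^{-t}\sigma_u)$. The graph is Cayley exactly when $qS_u\partial_tu=q\sigma_u$. At $e^{-t}=0$ and the zero jet, $qS_u$ is the isomorphism $\nu_y\to\mathbb R^8/T_yC$. So we can solve for $\partial_tu$ nearby, and expanding in $e^{-t}$ gives (3.2).

In the flat case, let $P$ be the vector associated in §2.1 with an oriented orthonormal basis of $\Lambda$. Write $P=c\,\sigma_u+n$, with $n$ orthogonal to $\sigma_u$ and $\Lambda$. The vector $\sigma_u-S_uG$ lies in $\mathbb RP+\Lambda$. Comparing components gives $n=-c\,(S_uG)^\perp$, where $\perp$ is the projection away from $\Lambda$. If $J$ is the Jacobian of $\sigma_u$, the right side of (3.1) equals
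$$4J\langle S_uv,n\rangle=-4cJ\,\langle (S_uv)^\perp,(S_uG)^\perp\rangle .$$
This proves (3.3). Thus $-4A$ is the Hessian of $\mathcal E$, so $A$ is symmetric. It is elliptic because $\partial_t-A$ is the linearised Cayley equation of $C$. ∎

An eigenvalue $\lambda$ of $A$ corresponds to an infinitesimal deformation of $C$ of order $r^{1-\lambda}$, so the **critical rates** are $1-\operatorname{spec}A$. Let $K=\ker A$, with $L^2$-projection $\Pi$. For $C^1$-small sections we have
$$\|G(u)-G(u')-A(u-u')\|\lesssim(\|u\|_{C^1}+\|u'\|_{C^1})\,\|u-u'\|_{H^1},\tag{3.4}$$
and likewise with $\nabla\mathcal E$ and $-4A$ in place of $G$ and $A$. The next proof is Simon's [Sim83a], written for a first-order operator.

**Lemma 3.2** (Łojasiewicz inequality). *There is $\vartheta\in(0,\frac12]$ such that $|\mathcal E(u)|^{1-\vartheta}\lesssim\|G(u)\|$ for all $u$ small in $C^{1,\alpha}$.*

*Proof.* The analytic map $\mathcal N=\nabla\mathcal E+\Pi:C^{1,\alpha}\to C^{0,\alpha}$ has invertible derivative at $0$. Put $u'=\mathcal N^{-1}(\Pi u)$. Then $\mathcal Nu-\mathcal Nu'=\nabla\mathcal E(u)$, so (3.4) and the elliptic estimate give $\|u-u'\|_{H^1}\lesssim\|G(u)\|$. It follows that $\|\nabla\mathcal E\|\lesssim\|G(u)\|$ on the segment from $u$ to $u'$, and hence $|\mathcal E(u)-\mathcal E(u')|\lesssim\|G(u)\|^2$. The classical Łojasiewicz inequality for $\mathcal E\circ\mathcal N^{-1}|_K$ gives $|\mathcal E(u')|^{1-\vartheta}\lesssim\|\nabla\mathcal E(u')\|$. Combining these estimates proves the lemma. ∎

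We need Simon's uniqueness theorem for tangent cones in a form that is uniform over nearby currents. For a similar statement about minimal submanifolds see [Ede24].

**Proposition 3.3** (Graphicality). *For every $\epsilon_1>0$ there is $\eta>0$ with the following property. Let $t_0\ge1/\eta$, and let $T$ be a $\Phi^p$-Cayley current with $\Theta(T,0)\ge\operatorname{vol}L$. Suppose that for $t_0<t<t_0+2$ it is the graph of a section $u$ with $\|u\|_{C^2}\le\eta$. Then $T$ is a graph for all $t>t_0$, with $\|u\|_{C^2}\le\epsilon_1$, and $u(t)$ converges smoothly to a zero of $G$.*

*Proof.* We may assume that $\epsilon_1$ is small. Suppose first that $T$ is a graph on $(t_0,t_1)$ with $\|u\|_{C^2}\le\epsilon_1$. By Stokes' theorem and $\Phi^p=\Phi_0+O(r)$,
$$\operatorname{vol}L+\mathcal E(u(t))=4e^{4t}\,(T\llcorner B_{e^{-t}})(\Phi_0)=(1+O(e^{-t}))\,\theta(e^{-t}).\tag{3.5}$$
So (G1) and the density bound give $\mathcal E(u(t))\ge-O(e^{-t})$. By (3.2) and (3.3),
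$$\tfrac{d}{dt}\mathcal E(u)\le-\|G(u)\|^2+O(e^{-2t}).$$
For a large constant $b$, the function $H=\mathcal E(u)+be^{-t}$ is therefore positive and satisfies $-\dot H\ge\|G(u)\|^2+e^{-t}$. Lemma 3.2 gives $H^{1-\vartheta}\lesssim\|G(u)\|+e^{-t/2}$. Hence $-\frac{d}{dt}H^\vartheta\gtrsim\|G(u)\|+e^{-t/2}$, and
$$\int_{t_0}^{t_1}\big(\|\partial_tu\|+\|G(u)\|\big)\,dt\lesssim H(t_0)^\vartheta .\tag{3.6}$$

Now suppose that no $\eta$ gives graphicality for all $t$. Take counterexamples $T_n$ with $\eta_n\to0$, and let $(t_n,t_n')$ be the maximal interval on which $T_n$ is a graph of $C^2$-norm at most $\epsilon_1$. Here $t_n+2\le t_n'<\infty$. By (3.6), $\|u_n(t)\|\to0$ uniformly on these intervals. By (3.5) and (G1), the density ratios of $T_n$ tend to $\operatorname{vol}L$ uniformly at all radii below $e^{-t_n}$.

Rescale $T_n$ by $e^{t_n'}$. By (G2), a subsequence converges in $B_{e^2}$ to a $\Phi_0$-Cayley current with constant density ratio, which is a cone. It agrees with $C$ for $1<r<e^2$, so it is $C$. By (G2) again, $T_n$ is a graph on $[t_n'-1,t_n'+1]$ with $C^2$-norm tending to zero. This contradicts maximality.

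Finally, (3.6) with $t_1=\infty$ shows that $u(t)$ converges in $L^2$ and that $\|G(u)\|$ is integrable. Interior estimates bound all derivatives of $u$. So the convergence is smooth and the limit is a zero of $G$. ∎

### 3.2 The reduced flow

Fix $k\ge1$. We apply Theorem 2.3 with $m=k+3$, $X_0=H^4(\nu)$ and $X_1=H^5(\nu)\subset C^3(\nu)$, normed by powers of $1+A^2$. This gives a map $j$ and a vector field $V(\xi)=O(|\xi|^2)$ near $0\in K$. We put $f=\mathcal E\circ j$.

For a $C^1$-small section $u$, write $a=\Pi u$ and $w=u-j(a)$. Then $w\perp K$, so $\|w\|_{H^1}\lesssim\|Aw\|$. We have $(1-dj(a)\Pi)G(j(a))=0$ and $\Pi A=0$. Thus (3.4) gives
$$\|(1-dj(a)\Pi)G(u)-Aw\|+|\Pi G(u)-V(a)|\lesssim\|u\|_{C^1}\|Aw\|.\tag{3.7}$$
In particular $\|w\|_{H^1}\lesssim\|G(u)\|$. So the small zeros of $G$ are exactly the sections $j(\xi)$ with $V(\xi)=0$. As in Lemma 3.2, we also obtain
$$|\mathcal E(u)-f(\Pi u)|\lesssim\|G(u)\|^2.\tag{3.8}$$

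For small $\rho>0$, cut off $V$ to a vector field $\tilde V$ that equals $V$ for $|\xi|\le\rho$ and vanishes for $|\xi|\ge2\rho$. Its Lipschitz constant is $O(\rho)$. Let $\phi_t$ be its flow, and define the compact sets
$$W=\{\xi:\ |\phi_t\xi|\le\rho\ \text{ for all }t\ge0\},\qquad Z=W\cap V^{-1}(0).$$
Given a starting time $t_0$, put $\gamma_\xi(t)=j(\phi_{t-t_0}\xi)$ for $|\xi|\le2\rho$. For $\xi\in W$ this solves $\partial_tu=G(u)$ on $[t_0,\infty)$.

Let $\epsilon>0$ be an upper bound for the Lipschitz constant of $\tilde V$. Gronwall's inequality, applied to the variational equations, gives for $t\ge t_0$ and $n\le k$
$$\|\gamma_\xi\|_{C^2}\lesssim\rho,\qquad\|\partial^n_\xi\gamma_\xi\|_{C^2([t,t+1]\times L)}\lesssim e^{n\epsilon t}.\tag{3.9}$$
The first constant is independent of $\rho$ and $t_0$. Gronwall's inequality also shows that trajectories can only approach each other slowly:
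$$|\phi_t\xi-\phi_t\xi'|\ge e^{-\epsilon t}|\xi-\xi'|\qquad(t\ge0).\tag{3.10}$$

**Lemma 3.4.** *Along a trajectory in the ball of radius $\rho$ we have $\dot f\le-\|G\circ j\|^2$. A segment of such a trajectory that starts at $\xi$, and on which $f>0$, has length $\lesssim f(\xi)^\vartheta$. If $\xi\in W$, then $\phi_t\xi$ converges to a point of $Z$, and $f(\phi_t\xi)$ decreases to $0$. Moreover $f(\xi)>0$ for $\xi\in W\setminus Z$.*

*Proof.* The first claim follows from (3.3). With Lemma 3.2 it gives $-\frac d{dt}f^\vartheta\gtrsim\|G\circ j\|\ge|V|$, which is the length bound. For $\xi\in W$, the function $\|G\circ j\|^2$ is integrable along the trajectory, so Lemma 3.2 forces $f$ to decrease to $0$. If $\xi\notin Z$, the decrease is strict. Then $f>0$ throughout, and the trajectory has finite length. ∎

Choose $\lambda\in(0,1]$ with $\operatorname{spec}A\cap(-\lambda,\lambda)\subset\{0\}$, and put $\delta_0=\lambda/2$. We take $\rho$ small enough that we may assume $\epsilon\le\delta_0/2$.

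**Proposition 3.5** (Asymptotic trajectory). *For each small $\rho$ there is $\epsilon_1>0$ with the following property. If $t_0\ge1/\epsilon_1$ and $u$ solves (3.2) on $[t_0,\infty)$ with $\|u\|_{C^2}\le\epsilon_1$, then there is a unique $\xi\in W$ such that*
$$\|u-\gamma_\xi\|_{C^{1,\alpha}([t,t+1]\times L)}\lesssim e^{-\delta_0(t-t_0)}\qquad(t\ge t_0).$$
*The constant is independent of $u$, and $|\xi|<\rho/2$.*

*Proof.* Put $\epsilon_2=\epsilon_1+e^{-t_0}$, and define $a(t)$ and $w(t)$ as above. Since $\dot w=(1-dj(a)\Pi)\partial_tu$, the estimate (3.7) gives
$$\|\dot w-Aw\|+|\dot a-V(a)|\lesssim\epsilon_1\|Aw\|+e^{-t}.$$
So $q=\langle Aw,w\rangle_{L^2}$ satisfies
$$\dot q\ge\|Aw\|^2-O(e^{-2t}),\qquad|q|\le\lambda^{-1}\|Aw\|^2\lesssim\epsilon_1^2 .$$
Hence $I(t)=\int_t^\infty\|Aw\|^2$ is finite, $I(t_0)\lesssim\epsilon_2^2$, and $q\to0$ along a sequence of times. Integrating $\dot q$ from $t$ to these times gives
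$$I\le-q+O(e^{-2t})\le-\lambda^{-1}\dot I+O(e^{-2t}).$$
Therefore $I(t)\lesssim\epsilon_2^2e^{-\lambda(t-t_0)}$. It follows that $m=\dot a-V(a)$ satisfies $\int_t^\infty|m|\lesssim\epsilon_2e^{-\delta_0(t-t_0)}$.

Now consider the equation
$$z(t)=-\int_t^\infty\big(\tilde V(a)-\tilde V(a-z)+m\big).$$
Its right side is a contraction, with constant $\epsilon/\delta_0\le\frac12$, in the norm $\sup e^{\delta_0(t-t_0)}|z(t)|$. The solution has norm $\lesssim\epsilon_2$. Then $a-z$ is a trajectory of $\tilde V$, and it stays in the open ball of radius $\rho/2$ if $\epsilon_1$ is small. Let $\xi\in W$ be its value at $t_0$.

The difference $u-\gamma_\xi=w+j(a)-j(a-z)$ obeys the claimed bound in $L^2$ on each slab. It also solves a linear elliptic equation with $C^{0,\alpha}$-coefficients close to those of $\partial_t-A$, and with right side $O(e^{-t})$. Interior Schauder estimates give the bound for $t\ge t_0+1$, and for smaller $t$ it is trivial. Uniqueness follows from (3.10). ∎

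Adams and Simon [AS88] construct slowly converging solutions from a sign condition on the leading Taylor coefficient of the reduced functional. In our first-order setting there is an exact criterion. Its proof uses a standard backward-flow argument for gradient flows (cf. [NS02]).

**Proposition 3.6.** *The following are equivalent.*

1. *The function $f$ takes positive values arbitrarily close to $0$.*
2. *There is $\xi\in W\setminus Z$ with $\phi_t\xi\to0$.*
3. *There is a $\Phi_0$-Cayley graph with $u(t)\to0$ smoothly and $\|u(t)\|\gtrsim1/t$.*

*If they fail, then $W=Z$ for small $\rho$.*

*Proof.* Assume (1), and take $\xi_n\to0$ with $f(\xi_n)>0$. Along the backward trajectory of $\xi_n$, Lemmas 3.2 and 3.4 show that $f$ increases at a rate bounded away from zero. So this trajectory reaches the sphere of radius $\rho$ at a first point $\zeta_n=\phi_{-T_n}\xi_n$. We have $T_n\to\infty$ because $0$ is a rest point. Lemma 3.4 gives
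$$|\phi_t\zeta_n-\xi_n|\lesssim f(\phi_t\zeta_n)^\vartheta\qquad(0\le t\le T_n).$$
A subsequential limit $\xi$ of the $\zeta_n$ lies in $W$, has norm $\rho$, and satisfies $|\phi_t\xi|\lesssim f(\phi_t\xi)^\vartheta\to0$. This proves (2).

Assume (2). From $|V(\xi)|\lesssim|\xi|^2$ we get $\frac d{dt}|\phi_t\xi|^{-1}\lesssim1$. So $|\phi_t\xi|\gtrsim1/(1+t)$, and $u=\gamma_\xi$ satisfies (3).

Assume (3). By Proposition 3.5, $u$ is exponentially close to some $\gamma_\xi$. The trajectory of $\xi$ tends to $0$ and is not constant, so $f>0$ along it by Lemma 3.4. This proves (1). The last claim also follows from Lemma 3.4. ∎

**Definition 3.7.** The cone $C$ is **slow** if these conditions hold. By (3), this does not depend on the choice of $j$.

**Remark 3.8.** The link $L$ is **unobstructed** in the sense of [Eng23] if the small zeros of $G$ form a manifold of dimension $\dim K$. Invariance of domain then shows that $V=0$ near $0$. Hence $f=0$ by Lemma 3.2, and $C$ is not slow. Also $j=\mathcal N^{-1}|_K$ is smooth in this case.

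### 3.3 Cones over obstructed curves

Identify $\mathbb R^8$ with $\mathbb C^4$, so that $\Phi_0=\frac12\omega^2+\operatorname{Re}\Omega$. The cone over a smooth curve in $\mathbb{CP}^3$ is then a regular Cayley cone. As in Moore's analysis of such cones [Moo19], we decompose sections under the circle action.

**Theorem 3.9** (Slow cones). *Let $\Sigma\subset\mathbb{CP}^3$ be a smooth curve that is a singular point of the Hilbert scheme. Then the cone over $\Sigma$ is slow.*

*Proof.* The fibre $\nu_y$ is a complex subspace that depends only on $[y]\in\Sigma$. Define the mutually orthogonal spaces
$$\Gamma_m=\{u:\ u(\zeta y)=\zeta^{1+m}u(y)\ \text{ for }\zeta\in\mathrm U(1)\}.$$
Then $\Gamma_0$ is the space of sections of the normal bundle $\nu_\Sigma$ of $\Sigma$. In (3.1) we use a frame $(iy,e,ie)$. Note that $i\sigma$ lies in the kernel of $\omega$ restricted to $T_\sigma S^7$.

*Step 1: $\nabla\mathcal E$ maps $\Gamma_0$ to $\Gamma_{-4}$.* For $u\in\Gamma_0$ we have $d\sigma_u(iy)=i\sigma_u$, so $\omega^2$ does not contribute to (3.1). Since $\Omega(\sigma_u,i\sigma_u,\cdot,\cdot)=0$, multiples of $\sigma_u$ may be dropped from the other arguments. This leaves
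$$\langle\nabla\mathcal E(u),v\rangle=4(1+|u|^2)^{-2}\operatorname{Re}\Omega\big(v,\ i(y+u),\ e+\partial_eu,\ ie+\partial_{ie}u\big).$$
Replacing $y$ by $\zeta y$, with $v$ fixed, multiplies the $\Omega$-term by $\zeta^3$. So $\nabla\mathcal E(u)\in\Gamma_{-4}$. Since $\Gamma_{-4}\perp\Gamma_0$, it follows that $\mathcal E=0$ on the small elements of $\Gamma_0$.

*Step 2: the linearisation.* Let $u\in\Gamma_m$. To first order in $u$ we have $d\sigma_u(iy)-i\sigma_u=imu$. Hence the $\omega^2$-part of (3.1) linearises to $4\omega(v,imu)=4m\langle u,v\rangle$. Since $\Omega(\cdot,\cdot,e,ie)=0$, only the last two arguments contribute to the linearisation of the $\Omega$-part. We obtain $A=A_1+A_2$, where
$$A_1u=-mu,\qquad\langle A_2u,v\rangle=-\operatorname{Re}\Omega(v,\ y,\ e,\ \partial_eu+i\,\partial_{ie}u).$$
The operators $A$ and $A_1$ are symmetric, hence so is $A_2$. Counting powers of $\zeta$ shows that $A_2\Gamma_m\subset\Gamma_{-4-m}$.

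On $\Gamma_0$, the operator $A=A_2$ is the $\bar\partial$-operator of $\nu_\Sigma$ followed by a bundle isomorphism. So its kernel is $K_0=H^0(\Sigma,\nu_\Sigma)$, and the orthogonal complement $\mathcal H$ of $A\Gamma_0$ in $\Gamma_{-4}$ is finite-dimensional. For $w\in\mathcal H$, the section $A_2w$ lies in $\Gamma_0$ and is orthogonal to $\Gamma_0$, so it vanishes. Therefore
$$Aw=4w\qquad\text{for all }w\in\mathcal H.$$

*Step 3: the obstruction.* By the implicit function theorem, for small $x\in K_0$ there is a smoothly varying $u_x=x+O(|x|^2)$ in $\Gamma_0$ with $w_x:=\nabla\mathcal E(u_x)\in\mathcal H$. If $w_x=0$, the cone over $\sigma_{u_x}(L)$ is Cayley. Each of its tangent planes contains a complex line, so it is complex by the uniqueness statement in §2.1.

Suppose that $w_x=0$ for all small $x$. Then we have a continuous injective family of curves through $\Sigma$, of real dimension $2h^0(\nu_\Sigma)$. The dimension of the Hilbert scheme at $\Sigma$ would then equal that of its Zariski tangent space $H^0(\nu_\Sigma)$, contrary to our assumption. So there are $x_n\to0$ with $w_n:=w_{x_n}\neq0$.

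*Step 4: the sign.* By (3.4) and Step 2, uniformly for $0\le\tau\le1$,
$$\nabla\mathcal E\big(u_{x_n}+\tfrac{\tau}{16}w_n\big)=(1-\tau)w_n+o(\|w_n\|).$$
Put $u_n=u_{x_n}+\frac1{16}w_n$. Integrating in $\tau$ and using $\mathcal E(u_{x_n})=0$, we find
$$\mathcal E(u_n)=\big(\tfrac1{32}+o(1)\big)\|w_n\|^2,\qquad\|G(u_n)\|=o(\|w_n\|).$$
By (3.8), $f(\Pi u_n)>0$ for large $n$. Since $\Pi u_n\to0$, the cone is slow. ∎

**Example 3.10.** Mumford [Mum62] found a $56$-dimensional component of the Hilbert scheme whose general member is a smooth curve of degree $14$ and genus $24$ with $h^0(\nu_\Sigma)=57$. The cone over such a curve is slow. It is therefore the tangent cone of a Cayley, and hence volume-minimising, current in a ball in flat $\mathbb R^8$, whose distance from the cone at radius $r$ is $\gtrsim r/|\log r|$. The distance is at most $r$ times a negative power of $|\log r|$ by [Sim83a, ESV19]. We do not determine the exact power.

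## 4 Deformation theory of singular Cayley submanifolds

Let $N$ be a Cayley current in $(M,\Phi)$ with strongly isolated singularities at $z_1,\dots,z_l$. Let $\{\Phi_s\}_{s\in\mathcal S}$ be a smooth finite-dimensional family of $\mathrm{Spin}(7)$-structures with $\Phi_{s_0}=\Phi$. We study the space
$$\mathcal M(N,\mathcal S)=\{(T,z',s):\ T\text{ is a }\Phi_s\text{-Cayley current},\ z'\in M^l,\ \Theta(T,z_i')\ge\Theta(N,z_i)\ \text{for all }i\},$$
using the flat metric on currents. No regularity is assumed of $T$. Its mass $T(\Phi_s)$ is a continuous function on this space, so (G2) applies to convergent sequences.

### 4.1 The deformation operator

Choose charts $\chi_i$ centred at $z_i$ in which $\Phi(0)=\Phi_0$. By (G2) and Proposition 3.3, near $z_i$ the current $N$ is the graph of a section $u_N$ over a regular cone $C_i$, and $u_N(t)\to0$ smoothly. Thus $\hat N=N\setminus\{z_1,\dots,z_l\}$ is a manifold with cylindrical ends. We write $K=\bigoplus K_i$, $V=(V_i)$, $W=\prod W_i$ and $Z=\prod Z_i$ for the objects of Section 3, and let $\delta_0$ be the smallest of the constants there.

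Let $\mathcal P$ be a small ball of parameters $p=(z',s)$ around $p_0=(z,s_0)$. Choose diffeomorphisms $\Psi_p$ of $M$, depending smoothly on $p$, with
$$\Psi_p(z_i)=z_i',\qquad(\Psi_p^*\Phi_s)(z_i)=\Phi(z_i).$$
They are obtained by cutting off affine maps in the charts, using a local section of $\mathrm{GL}(8)\to\mathrm{GL}(8)/\mathrm{Spin}(7)$. We take $\Psi_p=\mathrm{id}$ whenever $z'=z$ and $\Phi_s=\Phi$ at all the $z_i$.

From now on we replace $(T,\Phi_s)$ by $(\Psi_p^{-1}T,\Phi^p)$, where $\Phi^p=\Psi_p^*\Phi_s$. The marked points are then fixed, and Section 3 applies at each of them. The cones need no separate parameters, since their rotations are among the elements of $K$.

For $1<\mu_i<2$, an element near $N$ is $\mathrm{CS}_{\bar\mu}$ if its $i$-th end is a graph with $u(t)-u(\infty)=O(e^{-(\mu_i-1)t})$ in $C^{1,\alpha}$. By elliptic estimates the same bound then holds for all derivatives, so this is the condition of [Eng23]. These elements form the subset $\mathcal M^{\bar\mu}_{\rm CS}(N,\mathcal S)$.

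On the ends of $\hat N$, the map $v\mapsto\operatorname{graph}(u_N+v)$ defines a tubular neighbourhood. We extend it over the compact part, and again write $\nu$ for the resulting bundle.

**Lemma 4.1** (Deformation operator). *There are a rank four bundle $E\to\hat N$ and an $E$-valued smooth function $F(v,p)$ of $p$ and the $1$-jet of $v$ with the following properties. For $v$ small in $C^1$ and $p$ near $p_0$, the graph of $v$ is $\Phi^p$-Cayley exactly when $F(v,p)=0$. Far out on the ends, $E=\nu$ and*
$$F(v,p)=\partial_t(u_N+v)-G(u_N+v)-e^{-t}R(e^{-t},p,u_N+v).\tag{4.1}$$
*The linearisation $D=d_vF(0,p_0)$ is elliptic and asymptotic to $\partial_t-A_i$.*

*Proof.* Among pairs of a $1$-jet and a parameter, the Cayley pairs form a submanifold $\mathcal Z$ of codimension four. It contains $\hat N$, as the zero section at $p_0$. Let $E$ be the normal bundle of $\mathcal Z$ along $\hat N$.

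Near each point of $\hat N$, choose an $E$-valued defining function for $\mathcal Z$ whose differential along $\hat N$ is the projection onto $E$. On the ends use (4.1), which identifies $E$ with $\nu$. Patching with a partition of unity on $\hat N$ preserves both the vanishing on $\mathcal Z$ and the differential. So the patched function defines $\mathcal Z$ near $\hat N$, and uniformly so, since the patching takes place over a compact set. The operator $D$ is the linearised Cayley equation, and its limit is $\partial_t-A_i$ because $u_N\to0$. ∎

Fix a weight $\delta$ of one of two kinds:

- **(I)** $0<\delta_i\le\delta_0$, with no further assumption on $N$;
- **(II)** $\delta_i=\mu_i-1$, where $N$ is $\mathrm{CS}_{\bar\mu}$ and no $\mu_i$ is a critical rate.

In both cases $D:C^{1,\alpha}_\delta\to C^{0,\alpha}_\delta$ is Fredholm by Theorem 2.2. The **deformation space** $\mathcal I$ is its kernel. The **obstruction space** $\mathcal O$ is a complement of its image consisting of smooth compactly supported sections. Let $\pi$ be a projection onto $\mathcal I$ given by pairing with compactly supported sections. Then
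$$\hat D(v,o)=(Dv+o,\ \pi v)$$
is an isomorphism $C^{1,\alpha}_\delta\oplus\mathcal O\to C^{0,\alpha}_\delta\oplus\mathcal I$.

We now choose the constants, in the following order.

1. A small change of weight amounts to a small perturbation of $\hat D$, by conjugation with an exponential. So there is $0<\tau<\min\delta_i$ such that $\hat D$ is uniformly invertible for all weights $\delta-\tau'$ with $0\le\tau'\le\tau$. Call a first-order operator $D'$ **admissible** if $\|\hat D^{-1}\|\,\|D'-D\|\le\frac12$ in all these weights. Then $\hat D'$ is uniformly invertible in all of them, and the inverses agree because the spaces are nested. Averages of admissible operators are admissible.

2. Choose $\epsilon_0>0$ such that $d_vF(v,p)$ is admissible whenever $\|v\|_{C^{1,\alpha}}\le2\epsilon_0$ and $|p-p_0|\le\epsilon_0$.

3. Put $\epsilon=\min\{\tau/(k+1),\,\delta_0/2\}$. Choose $\rho$ so small that $\tilde V$ has Lipschitz constant at most $\epsilon$, and that the sections $a_\xi$ defined below have $C^{1,\alpha}$-norm at most $\epsilon_0$. By (3.9) this can be done independently of $t_0$.

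4. Take $\epsilon_1$ from Proposition 3.5, and then $\eta\le\epsilon_1$ from Proposition 3.3. Choose $t_0\ge1/\eta$ so large that (4.1) holds for $t\ge t_0$ and $\|u_N\|_{C^2}<\eta/2$ there.

Proposition 3.5 now assigns a point $\xi_0\in W$ to $N$. In case (II) we have $\xi_0=0$ by (3.10). In both cases
$$v_N:=u_N-\gamma_{\xi_0}\in C^{1,\alpha}_\delta .$$

Let $\beta(t)$ be a fixed translate of a cut-off function, vanishing for $t\le t_0$ and equal to $1$ for $t\ge t_0+1$. Put $a_\xi=\beta(\gamma_\xi-\gamma_{\xi_0})$. For $b=(\xi,p)$ define the **thickened operator**
$$\hat F(v,b)=F(a_\xi+v,\ p)-\beta\big(\partial_t\gamma_\xi-G(\gamma_\xi)\big).$$
The last term vanishes when $\xi\in W$. For other $\xi$ it cancels the error caused by cutting off $V$. Indeed, for $t\ge t_0+1$ and $\tilde v=v_N+v$,
$$\hat F(v,b)=\partial_t\tilde v-\int_0^1dG(\gamma_\xi+h\tilde v)\,\tilde v\,dh-e^{-t}R(e^{-t},p,\gamma_\xi+\tilde v).\tag{4.2}$$
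Let $v$ be bounded in $C^{1,\alpha}_\delta$ with $\|v\|_{C^{1,\alpha}}\le\epsilon_0$, and let $i\le k$. From (4.2), (3.9) and $\delta<1$ we obtain, on the slab $U_n$,
$$\|\partial_b^i\hat F\|_{C^{0,\alpha}}\lesssim e^{(i\epsilon-\delta)n},\qquad\|\partial_b^i\partial_v^m\hat F\|\lesssim e^{i\epsilon n}\quad(m\ge1).\tag{4.3}$$
The second norm is that of a multilinear map from $C^{1,\alpha}(U_n)$ to $C^{0,\alpha}(U_n)$.

Each derivative in $\xi$ costs some weight, so the implicit function theorem does not apply directly. We argue on a scale of weighted spaces, as is customary for centre manifolds [VvG87].

**Proposition 4.2** (Reduction). *There is a ball $U\subset\mathcal I\times K\times\mathcal P$ around $c_0=(0,\xi_0,p_0)$ such that, for each $c=(x,b)\in U$, the equations*
$$\hat F(v,b)+o=0,\qquad\pi v=x\tag{4.4}$$
*have exactly one solution $(v,o)\in C^{1,\alpha}_\delta\times\mathcal O$ with $\|v\|_{C^{1,\alpha}}\le\epsilon_0$. It depends on $c$ in a $C^k$ manner, with values in $C^{1,\alpha}_{\rm loc}\times\mathcal O$.*

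*Proof.* Write $b_0=(\xi_0,p_0)$, so that $\hat F(0,b_0)=0$. By (4.3) and (W), $\hat F(0,b)\to0$ in weight $\delta-\tau$ as $b\to b_0$. Hence, for $U$ small, the map
$$(v,o)\longmapsto\hat D^{-1}\big(Dv-\hat F(v,b),\ x\big)$$
is a contraction of the ball of radius $\epsilon_0$ in weight $\delta-\tau$. Its fixed point solves (4.4).

This solution satisfies $\hat D'(v,o)=(-\hat F(0,b),x)$, where $D'$ is the average of $d_v\hat F$ over the segment from $0$ to $v$. Since $D'$ is admissible, $v$ lies in $C^{1,\alpha}_\delta$ and is bounded there uniformly in $c$.

If $(v,o)$ and $(v',o')$ are solutions for $c$ and $c'$, then
$$\hat D'(v'-v,\ o'-o)=\big(\hat F(v,b)-\hat F(v,b'),\ x'-x\big),\tag{4.5}$$
where now $D'$ is the average of $d_v\hat F(\cdot,b')$ from $v$ to $v'$. Taking $c=c'$ proves uniqueness. By (4.3), it also follows that the solution is Lipschitz in $c$ in weight $\delta-\epsilon$.

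Put $D_c=d_v\hat F(v(c),b)$ and $c'=c+h\dot c$. In (4.5), move $(D'-D_c)(v'-v)$ to the right and divide by $h$. As $h\to0$, the right side stays bounded in weight $\delta-\epsilon$ and converges locally. By (W) it converges in weight $\delta-\tau$. So the first partial derivatives exist, are bounded in weight $\delta-\epsilon$, and solve
$$\hat D_c(\partial v,\partial o)=(-\partial_b\hat F,\ \partial x).$$

Suppose inductively that for some $n\le k$ the derivatives of each order $m\le n$ exist and are bounded in weight $\delta-m\epsilon$, and that those of order less than $n$ are locally continuous. Suppose also that each $n$-th derivative $w_c$ of $(v,o)$ solves the differentiated equation $\hat D_cw_c=g_c$. Apart from the constant $\partial x$, the right side $g_c$ is a sum of terms
$$\partial_b^i\partial_v^m\hat F\,[\partial^{n_1}v,\dots,\partial^{n_m}v],\qquad i+n_1+\dots+n_m=n,\quad 1\le n_1,\dots,n_m<n.$$
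We have
$$w_{c'}-w_c=\hat D_c^{-1}\big(g_{c'}-g_c-(\hat D_{c'}-\hat D_c)w_{c'}\big).$$
By (4.3), the bracket is bounded in weight $\delta-n\epsilon$, and it tends to zero locally as $c'\to c$. So $w_c$ is continuous in weight $\delta-\tau$ by (W).

If $n<k$, then by (4.3) the bracket divided by $h$ is bounded in weight $\delta-(n+1)\epsilon$, and it converges locally. Since $(n+1)\epsilon<\tau$, (W) shows that the derivatives of order $n+1$ exist, obey the required bound, and solve the next differentiated equation. This completes the induction. ∎

### 4.2 The moduli space

The **Kuranishi map** $\kappa:U\to\mathcal O$ sends $c$ to the component $o$ of the solution of (4.4).

**Theorem 4.3** (Structure). *Let $N$ be a Cayley current in $(M,\Phi)$ with strongly isolated singularities, let $\mathcal S$ be a smooth finite-dimensional family of $\mathrm{Spin}(7)$-structures through $\Phi$, and let $k\ge1$. Then $\kappa$ is of class $C^k$,*
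$$\dim U-\dim\mathcal O=\operatorname{ind}D+\sum_{i=1}^l\dim K_i+8l+\dim\mathcal S,$$
*and the following hold.*

**(a)** *For a weight of type (I), a neighbourhood of $N$ in $\mathcal M(N,\mathcal S)$ is homeomorphic to a neighbourhood of $c_0$ in*
$$\{(x,\xi,p)\in U:\ \kappa(x,\xi,p)=0,\ \ \xi\in W\}.$$
*The current corresponding to $(x,\xi,p)$ has strongly isolated singularities, and its ends are the graphs of $\gamma_\xi+O(e^{-\delta t})$. Its tangent cones are unique, with links given by $j(\lim_{t\to\infty}\phi_t\xi)$.*

**(b)** *If $N$ is $\mathrm{CS}_{\bar\mu}$ for non-critical rates $\bar\mu=1+\delta$, then a neighbourhood of $N$ in $\mathcal M^{\bar\mu}_{\rm CS}(N,\mathcal S)$ is homeomorphic to a neighbourhood of $c_0$ in the zero set of*
$$(x,\xi,p)\longmapsto\big(\kappa(x,\xi,p),\ V(\xi)\big)\in\mathcal O\oplus K.$$

**(c)** *If all the links are unobstructed, then $V=0$ and $\kappa$ is smooth.*

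*Proof.* The regularity of $\kappa$ is Proposition 4.2, and the dimension formula follows from the definition of $U$.

*The chart.* Let $\kappa(c)=0$ and $\xi\in W$. Then $F(a_\xi+v(c),p)=0$, so the graph of $a_\xi+v(c)$ is a smooth Cayley submanifold. Its closure is a Cayley current $T(c)$, whose ends are the graphs of $\gamma_\xi+v_N+v(c)$. By Lemma 3.4 these sections converge to $j(\lim\phi_t\xi)$, which has excess zero. So the densities of $T(c)$ equal those of $N$ by (3.5), and $(T(c),p)\in\mathcal M(N,\mathcal S)$. If $\xi\in Z$, then $\gamma_\xi$ is constant and $T(c)$ is $\mathrm{CS}_{1+\delta}$.

*Continuity and injectivity.* The graphs vary continuously in $C^1_{\rm loc}$, and their masses in $B_r(z_i)$ are uniformly $O(r^4)$. So $T(c)$ is continuous in the weak topology, and hence in the flat metric. The pair $(T(c),p)$ determines the section $a_\xi+v$. This determines $\xi$ by (3.10), as $\epsilon<\delta$, and then $v$ and $x=\pi v$. Since $W$ and $Z$ are compact, the chart is an embedding on a compact neighbourhood of $c_0$ in either model.

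*Surjectivity in (a).* Let $(T_n,p_n)\to(N,p_0)$ in $\mathcal M(N,\mathcal S)$. By (G2), the convergence is locally smooth with multiplicity one away from the $z_i$. Hence Proposition 3.3 applies for large $n$, and the ends of $T_n$ are graphs of sections $u_n$ with $\|u_n\|_{C^2}\le\epsilon_1$ on $t>t_0$. Thus $T_n$ is the closure of the graph of a section $s_n$ over all of $\hat N$, with $s_n\to0$ in $C^\infty_{\rm loc}$.

Proposition 3.5 gives $\xi_n\in W$ such that $u_n-\gamma_{\xi_n}$ is bounded in $C^{1,\alpha}_{\delta_0}$, uniformly in $n$. Any limit point $\xi$ of the $\xi_n$ satisfies $u_N-\gamma_\xi\in C^{1,\alpha}_{\delta_0}$. So $\xi_n\to\xi_0$ by uniqueness. Put $v_n=s_n-a_{\xi_n}$. For $t\ge t_0+1$ we have
$$v_n=(u_n-\gamma_{\xi_n})-(u_N-\gamma_{\xi_0}).$$
So $v_n$ is bounded in $C^{1,\alpha}_{\delta_0}$ and tends to zero locally. By (W), $\|v_n\|_{C^{1,\alpha}}\to0$.

For a weight of type (I) we have $v_n\in C^{1,\alpha}_\delta$. Moreover $\hat F(v_n,\xi_n,p_n)=F(s_n,p_n)=0$, and $c_n=(\pi v_n,\xi_n,p_n)\to c_0$. The uniqueness in Proposition 4.2 gives $v_n=v(c_n)$ and $\kappa(c_n)=0$. So $T_n=T(c_n)$, and the image of the chart contains a neighbourhood of $N$.

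*Surjectivity in (b).* Suppose in addition that the $T_n$ are $\mathrm{CS}_{\bar\mu}$. The limit $u_n(\infty)$ is a small zero of $G$, so it equals $j(\xi_n')$ for some $\xi_n'\in Z$. The trajectories of $\xi_n$ and $\xi_n'$ approach each other at the rate $\min(\delta,\delta_0)>\epsilon$. Hence $\xi_n=\xi_n'\in Z$ by (3.10). It follows that $v_n\in C^{1,\alpha}_\delta$, and we conclude as before.

*Part (c).* By Remark 3.8, $V=0$ and $j$ is smooth. Then (3.9) holds for all $n$ and all $\epsilon>0$, without changing $\rho$, $t_0$ or $U$. So the induction in Proposition 4.2 continues to every order. ∎

**Remark 4.4.** For $\xi\in Z$, the section $\gamma_\xi$ is Lipschitz in $\xi$ uniformly in $t$. By (4.2) and (4.5), $v(c)$ is then Lipschitz in $C^{1,\alpha}_\delta$. So in (b) the flat topology agrees with the weighted one. Parts (b) and (c) together recover the structure theorem of [Eng23, §4.3], without its assumption on stabilisers.

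The obstruction $\kappa$ can be removed by varying the $\mathrm{Spin}(7)$-structure, as in [Ohs15]. What remains depends only on the cones.

**Corollary 4.5.** *For every $N$ there is a family $\mathcal S$, with $\Phi_s=\Phi$ near the singular points, such that a neighbourhood of $N$ in $\mathcal M(N,\mathcal S)$ is homeomorphic to a neighbourhood of $(0,z,\xi_0)$ in*
$$\mathcal I\times M^l\times W_1\times\dots\times W_l .$$

*Proof.* Take a weight of type (I). The operator $D$, and hence $\mathcal O$, does not depend on $\mathcal S$. The symbol $\operatorname{Hom}(T\hat N,\nu)\to E$ of $D$ is surjective. So we can choose endomorphisms $h_o$ of $TM$, linear in $o\in\mathcal O$ and supported away from the $z_i$, whose components in $\operatorname{Hom}(T\hat N,\nu)$ are mapped to $o$ by the symbol.

Let $\mathcal S$ be a small ball in $\mathcal O$, with $\Phi_o=(\exp h_o)^*\Phi$. The planes $\exp(-h_o)T_y\hat N$ are $\Phi_o$-Cayley. Differentiating this statement shows that $\partial_s\hat F$ at the base point is the inclusion of $\mathcal O$. By (4.4), $\partial_s\kappa(c_0)=-\mathrm{id}$. So $\kappa=0$ can be solved for $s$ as a function of $(x,z',\xi)$, and Theorem 4.3(a) gives the result. ∎

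We can now say exactly when a polynomial rate captures all nearby Cayleys.

**Corollary 4.6** (Dichotomy). *Let $N$ have strongly isolated singularities with tangent cones $C_1,\dots,C_l$.*

1. *If no $C_i$ is slow, then $N$ is $\mathrm{CS}_{\bar\mu}$ for all $\bar\mu$ close to $1$. Moreover, for every family $\mathcal S$, the set $\mathcal M^{\bar\mu}_{\rm CS}(N,\mathcal S)$ is a neighbourhood of $N$ in $\mathcal M(N,\mathcal S)$. This applies in particular if the links are unobstructed.*

2. *If some $C_i$ is slow and $N$ is conically singular, then there are $\mathrm{Spin}(7)$-structures $\Phi_n\to\Phi$ and $\Phi_n$-Cayley currents $N_n\to N$ with the same singular points and tangent cones as $N$, which are not $\mathrm{CS}_{\bar\mu}$ for any $\bar\mu$. Their $i$-th ends satisfy $\|u_n(t)\|\ge d_n/t$ for large $t$, with $d_n>0$.*

*Proof.* In the first case $W=Z$ by Proposition 3.6, so the claim follows from Theorem 4.3(a).

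In the second case, take $\delta$ small enough to be of both types, so that $\xi_0=0$. By Proposition 3.6 there is $\zeta\in W_i\setminus Z_i$ with $\phi_t\zeta\to0$. Let $\xi_n\in W$ have $i$-th component $\phi_n\zeta$ and all other components zero. Let $N_n$ correspond to $(0,z,\xi_n)$ in Corollary 4.5. Its ends are the graphs of $\gamma_{\xi_n}+O(e^{-\delta t})$, and the lower bound follows from the proof of Proposition 3.6. ∎

**Example 4.7.** The second alternative occurs in compact torsion-free manifolds. Let $\Sigma$ be one of Mumford's curves, and let $\bar C\subset\mathbb{CP}^4$ be the projective cone over it. Choose a smooth hypersurface of degree $10$ that misses the vertex and is transverse to $\bar C$. The double cover $M$ of $\mathbb{CP}^4$ branched along it has trivial canonical bundle. By Yau's theorem, $M$ carries a torsion-free $\mathrm{Spin}(7)$-structure $\frac12\omega^2+\operatorname{Re}\Omega$.

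The preimage $N$ of $\bar C$ is a complex surface, hence Cayley, and it has two singular points. In suitable holomorphic coordinates near each of them, $\Phi(0)=\Phi_0$ and $N$ is the cone over a projective transform of $\Sigma$. So $N$ is conically singular, and both of its cones are slow by Theorem 3.9. Its links are obstructed by Remark 3.8, so the theorem of [Eng23] does not apply to $N$. Theorem 4.3 does apply, and by Corollary 4.6, $N$ is a limit of compact Cayleys with logarithmic singularities. These are Cayley for nearby $\mathrm{Spin}(7)$-structures, which need not be torsion-free.
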